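\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}^{3}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global convergence of a three-dimensional random vortex method\\ to suitable weak solutions of the Navier--Stokes equations}
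\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence proofs for three-dimensional vortex methods assume a regular solution and stop at its first singularity. We remove this restriction for a random vortex method on the torus. The particles follow Taylor diffusions and carry stretched vector weights, as in the random vortex dynamics of Qian, S\"uli and Zhang, and they are restarted at random times from the computed vorticity. For every initial velocity of finite energy, every square-integrable force and every time horizon, the computed velocity converges in probability to the set of suitable Leray--Hopf weak solutions. With $N$ particles of radius $\eps$ and an appropriate restart rate, the overlap condition $N\eps^{3}\to\infty$ is sufficient. For the classical stretching rule, a restart rate comparable to the maximal velocity gradient is enough if $N\eps^{7}\to\infty$. If $N\geq C\eps^{-9}$, this last scheme is stable for all times, data and Reynolds numbers, and it is second-order accurate while the flow is smooth. The main tool is a Lyapunov function in which the energy removed by the restarts compensates for the growth of the weights.
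\end{abstract}

\section{Introduction}

The random vortex method of Chorin \cite{Chorin} represents the vorticity of a viscous flow by particles. They move with the velocity which they induce, and Brownian displacements account for the viscosity. For planar flows the method converges on every time interval. This was proved for vortex blobs in \cite{Goodman,Long2}, and for point vortices in \cite{FHM,JW}, among other works. Planar vortex methods can even be shown to approach weak solutions when the data are too rough for a classical one; see \cite{LiuXin}.

In three dimensions each particle carries a vector, which the flow stretches. Convergence to smooth solutions of the Euler equations was established in \cite{BM,Beale,Cottet}. Random vortex approximations of regular Navier--Stokes flows were studied in \cite{EP,Long3,F1,F2,QQZ}, and a system of finitely many stochastic flows in \cite{IM}. Qian, S\"uli and Zhang \cite{QSZ} derived a closed system of random vortex equations from a forward Feynman--Kac formula. They proposed a Monte Carlo scheme, tested it on turbulent flows, and left its convergence open. A particle system inspired by theirs is analysed in \cite{GC} for the Navier--Stokes-$\alpha$ model with $\alpha$ fixed.

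These three-dimensional convergence theorems compare the particles with a regular solution, and are confined to its interval of existence. The restriction is a real one, since solutions with smooth data and smooth force which blow up in finite time have recently been constructed \cite{OpenAI,LeiRen,CCN}. After a singular time one has the weak solutions of Leray \cite{Leray}, and in particular the suitable ones, to which the partial regularity theory of \cite{CKN} applies. Certain finite element methods converge to suitable solutions \cite{Guermond,BFS}, and certain lattice gases converge to weak solutions \cite{QY}. We know of no comparable result for a three-dimensional vortex method. What is missing is an energy inequality. The weights may grow like $\exp\int\|\nabla u\|_{\infty}\,\dd t$, the sampling noise grows with them, and the energy does not control this quantity.

In this paper we prove such an inequality, and deduce convergence for all times, for a random vortex method in which particles are restarted from the computed vorticity. Let $N$ be the number of particles and $\eps$ their radius. The main result, Theorem \ref{thm:main}, states that for arbitrary $L^{2}$ data and force the computed velocity converges in probability to the set of suitable Leray--Hopf solutions. It covers all the usual stretching rules, including that of \cite{QSZ}, whenever $\eps\to0$, $N\eps^{3}\to\infty$ and the restart rate is chosen appropriately. For the classical rule it also covers a restart rate comparable to $1+\|\nabla u\|_{\infty}$, provided that $N\eps^{7}\to\infty$. If $N\geq C\eps^{-9}$, with $C$ independent of the data, the time horizon and the Reynolds number, this scheme is unconditionally stable (Theorem \ref{thm:stab}). While the flow is smooth, its restart rate stays bounded and its vorticity error is $O(\eps^{2})$, uniformly in the viscosity (Theorem \ref{thm:rate}).

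The idea of restarting is not ours. It is a random form of the remeshing used in practical computations \cite{CK}, and it acts on the spurious divergence of the vorticity as Pedrizzetti's relaxation does \cite{Ped}. Resetting was used in \cite{IN} to prevent shocks in a stochastic system for the Burgers equation, and in \cite{NK} to restore the dissipation in the system of \cite{IM}. Our contribution is to show that, at the right rate, it closes the energy estimate for the three-dimensional particle system.

We work on the torus, in continuous time, and with blobs whose Fourier transform has compact support. We do not prove global convergence without restarts, and we do not claim that the exponents $7$ and $9$ are optimal.

Section 2 defines the particle system and explains the argument. Section 3 provides the first tool, a set of differential inequalities for the quantities which the energy does not control. Section 4 combines them into the second tool, a Lyapunov function. Global convergence is proved in Section 5, and the error estimate for smooth flows in Section 6.

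\section{The restarted vortex system and the main ideas}

Let $\T=(\mathbb{R}/2\pi\mathbb{Z})^{3}$, with Lebesgue measure normalised to have mass one. We write $\|\cdot\|_{p}$ for the $L^{p}$ norm, $\|\cdot\|=\|\cdot\|_{2}$, and $\ip{\cdot}{\cdot}$ for the corresponding pairing. We consider the equations
\begin{equation}\label{NS}
\partial_{t}U+(U\cdot\nabla)U=\nu\Delta U-\nabla p+f,\qquad\nabla\cdot U=0,\qquad U(0)=u_{0},
\end{equation}
where $0\leq\nu\leq1$. The datum $u_{0}\in L^{2}$ and the force $f\in L^{2}_{\mathrm{loc}}([0,\infty);L^{2})$ are divergence-free and have mean zero. Capital letters $U$ and $\Omega=\nabla\wedge U$ denote exact solutions, and $u,\omega$ the computed fields.

Let $P$ be the orthogonal projection onto divergence-free fields of mean zero, and let $Q=I-P$. The Biot--Savart operator $K=(-\Delta)^{-1}\nabla\wedge$ is symmetric and satisfies $K=KP$ and $\nabla\wedge K\xi=K(\nabla\wedge\xi)=P\xi$.

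Suppose for a moment that $U$ is smooth and $f=0$. Let $X$ be the Taylor diffusion $\dd X=U(X,t)\,\dd t+\sqrt{2\nu}\,\dd B$, started from the uniform distribution. The representation of \cite{QSZ} then reads $\Omega(t)=\E[\alpha(t)\delta_{X(t)}]$, where $\alpha(t)$ is their gauge functional applied to $\Omega(X(0),0)$. This vector solves $\dot{\alpha}=S\alpha$, with $S$ the symmetric part of $\nabla U$ at $X(t)$. Now
\[
S\alpha=(\alpha\cdot\nabla)U-\tfrac12\,\Omega\wedge\alpha ,
\]
and since $\Omega\wedge\Omega=0$, the coefficient $\frac12$ may be replaced by any $\kappa\in[0,1]$. The value $\kappa=0$ gives the classical rule and $\kappa=1$ the transposed rule \cite{WL}.

We now define the particle system. Fix a real even function $\theta\in C^{\infty}(\mathbb{R}^{3})$, vanishing outside the unit ball, such that for some $c_{0}>0$
\begin{equation}\label{theta}
\theta(0)=1,\qquad\theta(z)^{2}\leq1-c_{0}|z|^{2}\quad\text{for }|z|\leq1 .
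\end{equation}
An example is $\theta(z)=\exp(-|z|^{2}/(1-|z|^{2}))$ for $|z|<1$. For $0<\eps\leq1$ let $\Theta$ be the Fourier multiplier with symbol $\theta(\eps k)$, and let $\Lambda=\Theta^{2}$. Positions $X_{i}\in\T$ and weights $\alpha_{i}\in\mathbb{R}^{3}$ determine
\[
\mu=\frac1N\sum_{i=1}^{N}\alpha_{i}\delta_{X_{i}},\qquad u=K\Lambda\mu,\qquad\omega=\nabla\wedge u=\Lambda P\mu .
\]
Initially the $X_{i}$ are independent and uniform, and $\alpha_{i}=\beta_{0}(X_{i})$, where $\beta_{0}=\nabla\wedge\Theta u_{0}$. Between restarts,
\begin{equation}\label{sde}
\dd X_{i}=u(X_{i})\,\dd t+\sqrt{2\nu}\,\dd B_{i},\qquad\dot{\alpha}_{i}=(\alpha_{i}\cdot\nabla)u(X_{i})-\kappa\,\omega(X_{i})\wedge\alpha_{i},
\end{equation}
with independent Brownian motions $B_{i}$. Each particle is restarted at the rate
\begin{equation}\label{rate}
\lambda=\Gamma\|\nabla u\|_{\infty}+\sigma\eps^{-2}w,\qquad w:=1+\|\omega\| .
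\end{equation}
Here $\sigma\in[\eps^{2},1]$ is a parameter, and $\Gamma$ is a constant depending only on $\theta$, which is fixed in Section 3. Note that $\lambda\geq1$. At a restart the particle is moved to a new, uniformly distributed point $y$ and is given the weight $\beta(y)$, where
\begin{equation}\label{beta}
\beta=\omega+\lambda^{-1}\nabla\wedge\Theta f
\end{equation}
is evaluated just before the jump.

As long as the weights stay bounded, so do $\lambda$, the coefficients of \eqref{sde} and their derivatives. The process is therefore uniquely defined up to an explosion time, at which the weights become unbounded. We put $u=0$ after that time. The generator of the process, which depends on $t$ through $f$, is denoted by $\cL$.

The parameters will enter our estimates through the number
\begin{equation}\label{eta}
\eta:=\frac{1}{N\eps^{3}\sigma^{2}}+\frac{\kappa^{2}\eps}{\sigma^{3}} .
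\end{equation}
Convergence requires only that $\sigma\to0$ and $\eta\to0$. Two choices deserve mention.
\begin{itemize}
\item[(a)] Let $\kappa=0$ and $\sigma=\eps^{2}$. Then $\lambda$ is comparable to $1+\|\nabla u\|_{\infty}$, and $\eta=(N\eps^{7})^{-1}$.
\item[(b)] Let $\kappa$ be arbitrary, $N\eps^{3}\geq1$, and $\sigma=\max\{\eps,(N\eps^{3})^{-1}\}^{1/4}$. Then $\eta\leq(N\eps^{3})^{-1/2}+\eps^{1/4}$. This choice uses fewer particles and more frequent restarts.
\end{itemize}

The argument rests on the following balance. Stretching increases $|\alpha_{i}|^{2}$ at a relative rate of at most $2\|\nabla u\|_{\infty}$. Restarting faster than this makes the mean square weight $A$ relax, but it produces a source term $\lambda\|\omega\|^{2}$, for which there is no a priori bound. On the other hand, a restart replaces $\mu$ on average by its mollification, and this removes energy at a rate of order $\eps^{2}\lambda\|\omega\|^{2}$. The two terms have the same form. The energy plus a small multiple of $\eps^{2}A$ can therefore be estimated without estimating $\lambda$ at all. The same mechanism controls the vorticity below the blob scale, and the divergence of $\mu$. Finally, the artificial viscosity $\eps^{2}\lambda$ is at most $C(\sigma+\eps^{1/2})w$. It tends to zero in $L^{2}(0,T)$ by the energy inequality alone, whether or not the flow is regular.

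\begin{rem}
Without restarts, the variance of the weights can be exponential in the Reynolds number even for a globally smooth flow. Take $\kappa=\frac12$, $\nu>0$ and the exact solution $U=e^{-\nu t}\mathbf{e}(x^{3})$, where $\mathbf{e}(s)=(\cos s,\sin s,0)$. The components $r_{1}=\alpha\cdot\mathbf{e}(X^{3})$, $r_{2}=\alpha\cdot\mathbf{e}'(X^{3})$ and $r_{3}=\alpha^{3}$ start from $(-1,0,0)$ and satisfy
\[
\dd r_{1}=r_{2}\,\dd X^{3}-\nu r_{1}\,\dd t,\quad
\dd r_{2}=-r_{1}\,\dd X^{3}+(\tfrac12e^{-\nu t}r_{3}-\nu r_{2})\,\dd t,\quad
\dd r_{3}=\tfrac12e^{-\nu t}r_{2}\,\dd t .
\]
The means of $r_{1}^{2},r_{2}^{2},r_{3}^{2},r_{2}r_{3}$ solve a linear system with nonnegative off-diagonal coefficients. Hence $\E r_{2}r_{3}\geq0$ and $\E r_{1}^{2}\geq e^{-2\nu t}$. It follows that $h=\E(r_{2}+r_{3})^{2}$ obeys $\dot h\geq(e^{-\nu t}-2\nu)h+2\nu e^{-2\nu t}$, and so
$\E|\alpha(1/\nu)|^{2}\geq e^{-1}\nu\,(e^{1/(e\nu)}-1)$.
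\end{rem}

Until the end of Section 4, $c$ and $C$ denote positive constants which depend only on $\theta$. A trigonometric polynomial has \emph{degree at most} $r$ if its Fourier coefficients vanish for $|k|>r$. We write $\Pi_{j}$ for the orthogonal projection onto those of degree at most $j/\eps$. If $g$ has degree at most $3/\eps$, Bernstein's inequalities give
\begin{equation}\label{bern}
\|\nabla g\|_{p}\leq C\eps^{-1}\|g\|_{p}\quad(p=2,\infty),\qquad\|g\|_{\infty}\leq C\eps^{-3/2}\|g\| .
\end{equation}

\section{Weak norms of the particle vorticity}

In this section we estimate three quantities: the size of the weights, the size of $\mu$ at scale $\eps$, and the part of $\mu$ which is not solenoidal. Let $J=(I-\eps^{2}\Delta)^{-2}$, and put
\[
A=\frac1N\sum_{i=1}^{N}|\alpha_{i}|^{2},\qquad Y=\|J\mu\|^{2},\qquad q=\|JQ\mu\|,\qquad D=\frac{\eps^{2}}{\eta\sigma}\,q^{2},
\]
\[
\cA=\eps^{2}\lambda\,(A+Y+\|\beta\|^{2}).
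\]
The definitions \eqref{rate} and \eqref{eta} imply that
\begin{equation}\label{small}
q^{2}w\leq\eta\lambda D,\qquad\kappa\eps^{1/2}wY\leq\eta^{1/2}\cA .
\end{equation}

\begin{thm}\label{thm:aux}
There is a constant $\Gamma\geq4$, depending only on $\theta$, for which the following inequalities hold in every state of the system:
\begin{align}
\cL A&\leq-\tfrac12\lambda A+\lambda\|\beta\|^{2},\label{LA}\\
\cL Y&\leq-\tfrac12\lambda Y-2\nu\|\nabla J\mu\|^{2}+\lambda\|\beta\|^{2}+C\eta\eps^{-2}\cA,\label{LY}\\
\cL D&\leq-\lambda D+C\cA .\label{LD}
\end{align}
\end{thm}

The proof uses two lemmas. For a divergence-free field $u$ and a vector distribution $\xi$, define
\begin{equation}\label{defB}
\begin{aligned}
\cB(u,\xi)&:=(\xi\cdot\nabla)u-(u\cdot\nabla)\xi-\kappa\,(\nabla\wedge u)\wedge\xi\\
&\phantom{:}=\nabla\wedge(u\wedge\xi)-u\,\nabla\cdot\xi-\kappa\,(\nabla\wedge u)\wedge\xi .
\end{aligned}
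\end{equation}
Applying $\cL$ to $N^{-1}\sum_{i}\alpha_{i}\cdot\phi(X_{i})$, we find that $\cL\ip{\mu}{\phi}=\ip{b}{\phi}$ for every smooth $\phi$, where
\begin{equation}\label{drift}
b=\cB(u,\mu)+\nu\Delta\mu+\lambda(\beta-\mu).
\end{equation}

\begin{lem}\label{lem:noise}
Let $\sM$ be a Fourier multiplier whose matrix symbol satisfies $\sum_{k}|k|^{4}|\sM_{k}|^{2}<\infty$, and let $\Sigma=\sum_{k}(1+\eps^{2}|k|^{2})|\sM_{k}|^{2}$. Then $\sM\mu$ is an $L^{2}$-valued semimartingale with drift $\sM b$. The quadratic variation of its martingale part has compensator $\int I_{\sM}\,\dd t$, and
\begin{equation}\label{ito}
\cL\|\sM\mu\|^{2}=2\ip{\sM\mu}{\sM b}+I_{\sM},\qquad
0\leq I_{\sM}\leq\frac{4\Sigma\lambda}{N\sigma}(A+\|\beta\|^{2})\leq4\eps\Sigma\,\eta\sigma\cA .
\end{equation}
Moreover,
\begin{equation}\label{init}
\E\|\sM(\mu(0)-\beta_{0})\|^{2}\leq\Sigma\|\beta_{0}\|^{2}/N\leq\eps\Sigma\,\eta\sigma^{2}\|u_{0}\|^{2}.
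\end{equation}
We have $\eps\Sigma\leq C$ for $\sM=K\Theta$ and $\sM=\Pi_{2}K$, and $\eps\Sigma\leq C\eps^{-2}$ for $\sM=J$ and $\sM=JQ$.
\end{lem}

\begin{proof}
The summability assumption makes $(x,a)\mapsto\sM(a\delta_{x})$ a $C^{2}$ map into $L^{2}$, so It\^o's formula applies. The Brownian motions are independent and the particles jump one at a time. Therefore
\[
I_{\sM}=\frac{2\nu}{N^{2}}\sum_{i}\|\nabla\sM(\alpha_{i}\delta_{X_{i}})\|^{2}
+\frac{\lambda}{N^{2}}\sum_{i}\int_{\T}\|\sM(\beta(y)\delta_{y}-\alpha_{i}\delta_{X_{i}})\|^{2}\,\dd y .
\]
By Parseval's identity, $\|\sM(a\delta_{x})\|^{2}+\eps^{2}\|\nabla\sM(a\delta_{x})\|^{2}\leq\Sigma|a|^{2}$. Together with $\nu\eps^{-2}\leq\lambda/\sigma$, $\sigma\leq1$ and $1/N\leq\eta\eps^{3}\sigma^{2}$, this gives \eqref{ito}. The measure $\mu(0)$ is an average of independent terms with mean $\beta_{0}$, and $\|\beta_{0}\|\leq\|u_{0}\|/\eps$, which gives \eqref{init}. The bounds on $\Sigma$ follow from
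$\sum_{0<|k|\leq2/\eps}|k|^{-2}\leq C\eps^{-1}$ and $\sum_{k}(1+\eps^{2}|k|^{2})^{-3}\leq C\eps^{-3}$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $u$ be divergence-free and of degree at most $1/\eps$, let $\omega=\nabla\wedge u$, and suppose that $J\xi\in H^{1}$. Then
\[
\|J(\omega\wedge\xi)\|\leq C\|\omega\|_{\infty}\|J\xi\|,\qquad
|\ip{J\xi}{J\cB(u,\xi)}|\leq C_{*}\|\nabla u\|_{\infty}\|J\xi\|^{2},
\]
where $C$ and $C_{*}$ are absolute constants.
\end{lem}

\begin{proof}
Let $L=J^{-1}$. The norm $\|L\phi\|$ is equivalent to $\sum_{j\leq4}\eps^{j}\|\nabla^{j}\phi\|$, uniformly in $\eps$. If $g$ has degree at most $1/\eps$, Leibniz's rule and \eqref{bern} give $\|L(g\phi)\|\leq C\|g\|_{\infty}\|L\phi\|$. By duality, $\|J(g\xi)\|\leq C\|g\|_{\infty}\|J\xi\|$. This proves the first inequality, and it takes care of the two terms of order zero in $\cB$.

For the transport term put $\phi=J^{2}\xi$, so that $L\phi=J\xi$. Since $\ip{u\cdot\nabla L\phi}{L\phi}=0$, we have
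\[
\ip{J\xi}{J(u\cdot\nabla\xi)}=-\ip{L(u\cdot\nabla\phi)}{L\phi}=-\ip{[L,u\cdot\nabla]\phi}{L\phi}.
\]
The commutator is a fixed linear combination of terms $\eps^{|\gamma|+|\gamma'|}\,\partial^{\gamma}u\cdot\nabla\partial^{\gamma'}\phi$ with $|\gamma|\geq1$ and $|\gamma|+|\gamma'|\leq4$. By \eqref{bern}, the norm of each is at most
\[
C\|\nabla u\|_{\infty}\,\eps^{|\gamma'|+1}\|\nabla\partial^{\gamma'}\phi\|\leq C\|\nabla u\|_{\infty}\|L\phi\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
Take $\Gamma=4\max\{1,C_{*}\}$. The term with $\kappa$ in \eqref{sde} does not change $|\alpha_{i}|$. Hence $\cL A\leq2\|\nabla u\|_{\infty}A+\lambda(\|\beta\|^{2}-A)$, which gives \eqref{LA}.

The two lemmas give
\[
\cL Y\leq\tfrac12\lambda Y-2\nu\|\nabla J\mu\|^{2}+2\lambda\ip{J\mu}{J\beta}-2\lambda Y+I_{J}.
\]
Since $2\ip{J\mu}{J\beta}\leq Y+\|\beta\|^{2}$, we obtain \eqref{LY}.

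For the last inequality, observe that $Q\beta=0$ and that $Q$ annihilates curls. The second form of \eqref{defB} then shows that
\[
Q\cB(u,\mu)=Q\cB(u,Q\mu)-\kappa\,Q(\omega\wedge P\mu).
\]
As $Q$ is an orthogonal projection commuting with $J$, Lemma \ref{lem:transport} with $\xi=Q\mu$ and with $\xi=P\mu$ yields
\[
\cL q^{2}\leq-\tfrac32\lambda q^{2}+C\kappa\|\omega\|_{\infty}\,qY^{1/2}+I_{JQ}
\leq-\lambda q^{2}+C\kappa^{2}\lambda^{-1}\|\omega\|_{\infty}^{2}Y+I_{JQ}.
\]
By \eqref{bern} and \eqref{rate}, $\|\omega\|_{\infty}\leq C\eps^{1/2}\lambda/\sigma$, and by \eqref{eta}, $\kappa^{2}\eps/\sigma^{2}\leq\eta\sigma$. The last two terms are therefore at most $C\eta\sigma\eps^{-2}\cA$. This is \eqref{LD}.
\end{proof}

\begin{rem}
The use of negative norms to compare particle vorticity with the solution of a transport equation goes back to Cottet \cite{Cottet}. The point of Lemma \ref{lem:transport} is that its constant involves only $\|\nabla u\|_{\infty}$, so that the rate \eqref{rate} dominates it in every state.
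\end{rem}

\section{A Lyapunov function for the vortex system}

We now prove the energy inequality. For $T>0$ let
\[
E_{T}=\|u_{0}\|^{2}+(1+T)\int_{0}^{T}\|f\|^{2}\,\dd t .
\]

\begin{thm}\label{thm:stab}
There are positive constants $\eta_{0}$, $c$ and $C$, depending only on $\theta$, such that the following statements hold for every $T>0$.

\emph{(i)} Let $\nu>0$, $\eta\leq\eta_{0}$ and $0<R\leq(c\nu/\eta)^{2}$. With probability at least $1-CE_{T}/R$, the system does not explode on $[0,T]$ and
\[
\sup_{t\leq T}\|u(t)\|^{2}+\nu\int_{0}^{T}\|\nabla u\|^{2}\,\dd t\leq R .
\]

\emph{(ii)} Let $\kappa=0$, $\sigma=\eps^{2}$ and $N\geq\eta_{0}^{-1}\eps^{-9}$. For every $\nu\in[0,1]$, the system almost surely never explodes, and
\[
\E\|u(T)\|^{2}+\nu\,\E\int_{0}^{T}\|\nabla u\|^{2}\,\dd t\leq CE_{T}.
\]
If $\nu>0$, then in addition
\[
\E\|u(T)\|^{2}\leq Ce^{-c\nu T}\|u_{0}\|^{2}+\frac{C}{\nu}\int_{0}^{T}e^{-c\nu(T-t)}\|f\|^{2}\,\dd t .
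\]
\end{thm}

We first write the evolution of $\mu$ in terms of a velocity. Put
\[
\zeta=\Pi_{3}\mu,\qquad m=\Pi_{2}K\mu,\qquad v=\Theta m=K\Theta\mu,\qquad H=\tfrac12\|v\|^{2},\qquad Z=\|\nabla v\|^{2}.
\]
Then $u=\Lambda m=\Theta v$, and
\[
\|u\|\leq\|v\|\leq Z^{1/2},\qquad\|\omega\|=\|\nabla u\|\leq Z^{1/2},\qquad\|\zeta\|^{2}\leq CY,\qquad\|Q\zeta\|\leq Cq .
\]

\begin{lem}\label{lem:nonlin}
For every vector field $\phi$ of degree at most $2/\eps$,
\begin{equation}\label{meq}
\cL\ip{m}{\phi}=\ip{b}{K\phi}=\ip{u\wedge\zeta}{P\phi}+\ip{\nu\Delta m+\lambda(u-m)+\Theta f}{\phi}+\cR(\phi),
\end{equation}
where
\begin{equation}\label{Rbound}
|\cR(\phi)|\leq Cq\,(\|u\|+\|\phi\|)^{1/2}(\|\omega\|+\|\nabla\phi\|)^{3/2}+C\kappa\eps^{1/2}\|\nabla\phi\|\,Y .
\end{equation}
If $\kappa=0$, then also $|\cR(u)|\leq Cq\|\nabla u\|_{\infty}\|u\|$.
\end{lem}

\begin{proof}
Let $\psi=K\phi$, so that $\nabla\wedge\psi=P\phi$. Since $K\beta=u+\lambda^{-1}\Theta f$, the last two terms of \eqref{drift} give the second pairing in \eqref{meq}. By \eqref{defB},
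\[
\ip{\cB(u,\mu)}{\psi}=\ip{u\wedge\mu}{P\phi}+\ip{\mu}{\nabla(u\cdot\psi)}-\kappa\ip{\omega\wedge\mu}{\psi}.
\]
Here $\mu$ is tested only against fields of degree at most $3/\eps$, so it may be replaced by $\zeta$. With $\xi=P\zeta$ we have $\omega=\Lambda\xi$, and \eqref{meq} holds with
\begin{equation}\label{Rdef}
\cR(\phi)=\ip{Q\zeta}{\nabla(u\cdot\psi)}-\kappa\ip{\omega\wedge Q\zeta}{\psi}-\kappa\ip{(\Lambda\xi)\wedge\xi}{\psi}.
\end{equation}
The first two terms are at most $Cq(\|\omega\|\|\psi\|_{\infty}+\|u\|_{3}\|\nabla\psi\|_{6})$. The inequalities of Agmon and Sobolev give
\[
\|\psi\|_{\infty}\leq C\|\phi\|^{1/2}\|\nabla\phi\|^{1/2},\qquad\|u\|_{3}\leq C\|u\|^{1/2}\|\omega\|^{1/2},\qquad\|\nabla\psi\|_{6}\leq C\|\nabla\phi\| .
\]
This accounts for the first term of \eqref{Rbound}.

The operator $\Lambda$ is convolution over $\mathbb{R}^{3}$ with $h_{\eps}(y)=\eps^{-3}h(y/\eps)$, where $h$ is an even Schwartz function. Exchanging the points $x$ and $x-y$, and using the antisymmetry of the vector product, we get
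\[
\ip{(\Lambda\xi)\wedge\xi}{\psi}=\frac12\int_{\mathbb{R}^{3}}\int_{\T}h_{\eps}(y)\,\big(\xi(x-y)\wedge\xi(x)\big)\cdot\big(\psi(x)-\psi(x-y)\big)\,\dd x\,\dd y .
\]
This is at most $C\eps\|\nabla\psi\|_{\infty}Y$ in absolute value, and
\[
\|\nabla\psi\|_{\infty}\leq C\sum_{0<|k|\leq2/\eps}|\hat{\phi}(k)|\leq C\eps^{-1/2}\|\nabla\phi\| .
\]
So \eqref{Rbound} holds. The last assertion follows from \eqref{Rdef}, because $\|u\|_{\infty}\leq C\|\nabla u\|_{\infty}$ and $\|Ku\|+\|\nabla Ku\|\leq C\|u\|$.
\end{proof}

\begin{lem}\label{lem:lyap}
There are positive constants $a$, $a'$ and $\eta_{0}\leq1$, depending only on $\theta$, with the following property. Let
\[
\cH=H+a\eps^{2}(A+Y)+a'D,\qquad\cD=\eps^{2}\lambda Z+\cA+\lambda D+\nu\eps^{2}\|\nabla J\mu\|^{2}.
\]
If $\eta\leq\eta_{0}$, then $\E\cH(0)\leq C\|u_{0}\|^{2}$ and
\begin{equation}\label{lyap}
\cL\cH\leq-(\nu-C_{1}\eta\|v\|)Z-c\,\cD+\|f\|\|v\|+C\|f\|^{2},
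\end{equation}
where $C_{1}$ depends only on $\theta$. Under the hypotheses of Theorem \ref{thm:stab}(ii), this holds with $C_{1}=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:noise}, $\cL H=\ip{b}{Ku}+\frac12I_{K\Theta}$. We use \eqref{meq} with $\phi=u$. The term $\ip{u\wedge\zeta}{u}$ vanishes, $\ip{\Delta m}{u}=-Z$, and by \eqref{theta}
\[
\ip{u-m}{u}=-\ip{(I-\Lambda)v}{v}\leq-c_{0}\eps^{2}Z .
\]
Hence
\begin{equation}\label{LH}
\cL H\leq-\nu Z-c_{0}\eps^{2}\lambda Z+\|f\|\|v\|+|\cR(u)|+C\eta\cA .
\end{equation}
Since $\lambda\geq1$, \eqref{beta} gives $\eps^{2}\lambda\|\beta\|^{2}\leq2\eps^{2}\lambda Z+2\|f\|^{2}$. Adding \eqref{LA} and \eqref{LY}, we obtain
\begin{equation}\label{LAY}
\eps^{2}\cL(A+Y)\leq-\tfrac12\cA-2\nu\eps^{2}\|\nabla J\mu\|^{2}+5\eps^{2}\lambda Z+5\|f\|^{2}+C\eta\cA .
\end{equation}
Take $a=c_{0}/10$. Then take $a'$ so small that, by \eqref{LD}, $a'\cL D\leq-a'\lambda D+\frac{a}{8}\cA$. By \eqref{Rbound} and \eqref{small},
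\[
|\cR(u)|\leq C(\eta\lambda D\|v\|Z)^{1/2}+C\eta^{1/2}\cA\leq\tfrac12a'\lambda D+C_{1}\eta\|v\|Z+C\eta^{1/2}\cA .
\]
Now add these inequalities. For small $\eta_{0}$, the terms $C\eta\cA$ and $C\eta^{1/2}\cA$ contribute at most $\frac{a}{8}\cA$ in total, and \eqref{lyap} follows.

In the setting of Theorem \ref{thm:stab}(ii) we have $\eta\leq\eta_{0}\eps^{2}$ and $q^{2}=\eta D$. The last assertion of Lemma \ref{lem:nonlin} gives
\[
|\cR(u)|\leq C\lambda(\eta DZ)^{1/2}\leq\tfrac12a'\lambda D+C\eta_{0}\,\eps^{2}\lambda Z .
\]
After decreasing $\eta_{0}$, the last term is at most $\frac14c_{0}\eps^{2}\lambda Z$. We may then take $C_{1}=0$.

Finally, $K\Theta\beta_{0}=\Lambda u_{0}$, $Q\beta_{0}=0$ and $\eps^{2}\E A(0)=\eps^{2}\|\beta_{0}\|^{2}\leq\|u_{0}\|^{2}$. The bound on $\E\cH(0)$ follows from \eqref{init} with $\sM=K\Theta$, $J$ and $JQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
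Let $\tau_{R}=\inf\{t:\cH(t)\geq R\}$. Since $\cH\geq a\eps^{2}A$, the system cannot explode before or at $\tau_{R}$. In case (i) we choose $c$ so that $C_{1}\eta\|v\|\leq\nu/2$ before $\tau_{R}$. In case (ii), $R$ is arbitrary. We have $\|f\|\|v\|\leq\cH/T+T\|f\|^{2}/2$. Thus, by \eqref{lyap}, the process
\[
e^{-t/T}\cH(t)+\int_{0}^{t}e^{-s/T}\big(\tfrac12\nu Z+c\,\cD\big)\,\dd s+C(1+T)\int_{t}^{T}\|f\|^{2}\,\dd s,
\]
stopped at $T\wedge\tau_{R}$, is a nonnegative local supermartingale. It is therefore a supermartingale, and
\begin{equation}\label{apriori}
\E\Big[\cH(T\wedge\tau_{R})+\int_{0}^{T\wedge\tau_{R}}(\nu Z+\cD)\,\dd t\Big]\leq CE_{T},\qquad\Prob[\tau_{R}\leq T]\leq CE_{T}/R .
\end{equation}
Using this with $R/4$ in place of $R$, together with Markov's inequality, we obtain (i).

In case (ii), let $R\to\infty$. This excludes explosion and, by Fatou's lemma, gives the first bound. If $\nu>0$, then $\|f\|\|v\|\leq\frac12\nu Z+\|f\|^{2}/(2\nu)$. Also $\nu Z+\cD\geq c\nu\cH$, because $Z\geq2H$ and $\lambda\geq1\geq\nu$. Hence $\cL\cH\leq-c\nu\cH+C\nu^{-1}\|f\|^{2}$, and the same localisation gives the second bound.
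\end{proof}

\begin{rem}
The cancellation $\ip{u\wedge\zeta}{u}=0$ is the one behind the energy identity of the Navier--Stokes-$\alpha$ model \cite{FHT}. For $\sigma=\eps^{2}$, the coefficient $\eps^{2}\lambda$ in \eqref{LH} is a spatially constant analogue of Smagorinsky's eddy viscosity \cite{Smag}. Here it is produced by the restarts, and it is used to absorb the term $5\eps^{2}\lambda Z$ in \eqref{LAY}.
\end{rem}

\section{Global convergence of the random vortex method}

Let $\nu>0$ and $T>0$. A \emph{suitable Leray--Hopf solution} of \eqref{NS} on $[0,T]$ is a distributional solution $U\in L^{2}(0,T;H^{1})$, weakly continuous in $L^{2}$, with $U(0)=u_{0}$ and pressure $p=(-\Delta)^{-1}\partial_{i}\partial_{j}(U^{i}U^{j})$, which satisfies the local energy inequality
\begin{multline}\label{lei}
\frac12\int|U(t)|^{2}\varphi(t)+\nu\int_{s}^{t}\!\!\int|\nabla U|^{2}\varphi\leq\frac12\int|U(s)|^{2}\varphi(s)\\
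+\int_{s}^{t}\!\!\int\Big[\tfrac12|U|^{2}(\partial_{t}\varphi+\nu\Delta\varphi)+\big(\tfrac12|U|^{2}+p\big)U\cdot\nabla\varphi+\varphi f\cdot U\Big].
\end{multline}
This is required for $s=0$ and almost every $s>0$, for all $t\in(s,T]$, and for all smooth $\varphi\geq0$ on $[0,T]\times\T$. The choice $\varphi=1$ gives the strong energy inequality. Let $\mathfrak{S}_{T}$ be the set of these solutions, and put
\[
d_{T}(u)=\inf_{U\in\mathfrak{S}_{T}}\Big(\sup_{t\leq T}\|u(t)-U(t)\|_{H^{-1}}+\|u-U\|_{L^{3}((0,T)\times\T)}\Big).
\]

\begin{thm}\label{thm:main}
Let $\nu\in(0,1]$, and let $u_{0}\in L^{2}$ and $f\in L^{2}_{\mathrm{loc}}([0,\infty);L^{2})$ be arbitrary divergence-free fields of mean zero. Consider the particle system along any sequence of parameters $(N,\eps,\sigma,\kappa)$ such that $\sigma\to0$ and $\eta\to0$. Then, for every $T>0$, the probability of explosion on $[0,T]$ tends to zero, and
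\[
d_{T}(u)\longrightarrow0\quad\text{in probability.}
\]
In particular, this holds for the choice \emph{(a)} of Section 2 if $\eps\to0$ and $N\eps^{7}\to\infty$, and for the choice \emph{(b)} if $\eps\to0$ and $N\eps^{3}\to\infty$.
\end{thm}

If \eqref{NS} has a solution in $L^{\infty}(0,T;H^{1})$, weak--strong uniqueness \cite{Serrin} shows that $\mathfrak{S}_{T}$ consists of that solution alone. In general the theorem is stated for a set because weak solutions are not expected to be unique; see \cite{ABC,HQSZ} for examples on $\mathbb{R}^{3}$.

We need a few elementary bounds.

\begin{lem}\label{lem:bounds}
In every state of the system,
\begin{equation}\label{bounds}
\begin{gathered}
\|m\|^{2}\leq C\cH,\qquad\|\nabla m\|^{2}\leq\|\zeta\|^{2}\leq C\big(Z+q^{2}+\eps^{2}\|\nabla J\mu\|^{2}\big),\\
\eps^{2}\lambda\leq C(\sigma+\eps^{1/2})w .
\end{gathered}
\end{equation}
If $\chi$ is a scalar trigonometric polynomial of degree at most $1/\eps$, then $\rho:=\Lambda(\chi m)-\chi u$ satisfies
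\begin{equation}\label{comm}
\|\rho\|\leq C_{\chi}\eps^{2}\|\zeta\|,\qquad\|\rho\|_{H^{1}}\leq C_{\chi}\|m\| .
\end{equation}
\end{lem}

\begin{proof}
Choose $r>0$ such that $\theta(z)\geq\frac12$ for $|z|\leq r$. For $|k|\leq r/\eps$ we have
\[
|\hat{m}(k)|\leq2|\hat{v}(k)|,\qquad|\hat{\mu}(k)|\leq2|k||\hat{v}(k)|+C|\widehat{JQ\mu}(k)| .
\]
For $r/\eps<|k|\leq3/\eps$ we have
\[
|\hat{m}(k)|\leq C\eps|\widehat{J\mu}(k)|,\qquad|\hat{\mu}(k)|\leq C\eps|k||\widehat{J\mu}(k)| .
\]
These inequalities and $\nabla\wedge m=\Pi_{2}P\zeta$ give the first line of \eqref{bounds}. The second line follows from \eqref{rate} and \eqref{bern}.

Next,
\[
\hat{\rho}(k)=\sum_{l}\hat{\chi}(l)\big[\theta(\eps k)^{2}-\theta(\eps(k-l))^{2}\big]\hat{m}(k-l).
\]
Since $\theta$ is even and smooth, the bracket is at most $C\eps^{2}|l|(|l|+|k-l|)$ in absolute value. As $m$ has mean zero, $\|\rho\|\leq C_{\chi}\eps^{2}\|\nabla m\|$. This gives the first bound in \eqref{comm}. The second follows by applying \eqref{bern} to $\rho$ and to $m$.
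\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\eps\leq\sigma^{1/2}\to0$. Every fixed $R$ is eventually admissible in \eqref{apriori}, so the assertion about explosion holds. Suppose that the second assertion fails. Along a subsequence we then have $\Prob[d_{T}(u)>d]\geq p_{0}$ for some $d,p_{0}>0$. We shall select one sample path for each member of this subsequence, and show that the selected paths accumulate at an element of $\mathfrak{S}_{T}$. Constants may now depend on $\nu$, $T$, $R$, the data and the test functions, but not on the parameters.

\medskip
\emph{Step 1: selection of the paths.} By \eqref{apriori} we can fix $R$ so that, far enough along the sequence, the event
\[
\mathcal{G}=\Big\{\tau_{R}>T,\ \int_{0}^{T}(\nu Z+\cD)\,\dd t\leq R\Big\}
\]
has probability at least $1-p_{0}/2$. Let $\tau=T\wedge\tau_{R}$. Let $W$ be the martingale part of the finite-dimensional process $m$, with $W(0)=0$, and let $[W]$ be its quadratic variation. Lemma \ref{lem:noise} with $\sM=\Pi_{2}K$ and \eqref{apriori} give
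\[
\E[W]_{\tau}\leq C\eta\,\E\int_{0}^{\tau}\cA\,\dd t\leq C\eta,\qquad\E\|m(0)-\Theta u_{0}\|^{2}\leq C\eta .
\]
Let $\chi_{1},\chi_{2},\dots$ enumerate the real functions which are polynomials in $t$ and trigonometric polynomials in $x$, with rational coefficients. For each such $\chi$ put
\[
M^{\chi}(t)=\int_{0}^{t}\ip{\chi\Lambda(\chi m(s-))}{\dd W(s)}.
\]
Before $\tau$ we have $\|m\|^{2}\leq CR$. Hence $\E\sup_{t\leq\tau}|M^{\chi}|^{2}\leq C_{\chi}\eta$ by Doob's inequality. It follows that
\[
\mathfrak{e}:=\|m(0)-\Theta u_{0}\|+[W]_{\tau}+\sup_{t\leq\tau}\|W\|+\sum_{j}2^{-j}\min\Big\{1,\sup_{t\leq\tau}|M^{\chi_{j}}|\Big\}
\]
tends to zero in probability. We can therefore choose outcomes in $\mathcal{G}\cap\{d_{T}(u)>d\}$ along which $\mathfrak{e}\to0$, and for which the countably many It\^o formulae used below hold. The rest of the proof is deterministic.

By \eqref{small} and \eqref{bounds}, the chosen paths satisfy
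\begin{equation}\label{paths}
\begin{gathered}
\sup_{t\leq T}\|m\|+\int_{0}^{T}\big(\|\zeta\|^{2}+w^{2}+\lambda D+\cA\big)\,\dd t\leq C,\\
\int_{0}^{T}q^{2}\,\dd t\to0,\qquad\int_{0}^{T}(\eps^{2}\lambda)^{2}\,\dd t\to0 .
\end{gathered}
\end{equation}
Let $\phi$ be a field of degree at most $2/\eps$, possibly depending on time and on the parameters, with $\|\phi\|\leq C$ and $\|\nabla\phi\|\leq Cw$. Then \eqref{Rbound} and \eqref{small} give
\begin{equation}\label{Rsmall}
\int_{0}^{T}|\cR(\phi)|\,\dd t\leq C\int_{0}^{T}\big[(\eta\lambda D)^{1/2}w+\eta^{1/2}\cA\big]\,\dd t\leq C\eta^{1/2}\to0 .
\end{equation}

\medskip
\emph{Step 2: the limit is a weak solution.} Fix a vector trigonometric polynomial $\phi$. We have $\lambda|\ip{u-m}{\phi}|=\lambda|\ip{m}{(\Lambda-I)\phi}|\leq C\eps^{2}\lambda$. By \eqref{meq}, \eqref{paths} and \eqref{Rsmall},
\begin{equation}\label{weak}
\ip{m(t)}{\phi}=\ip{u_{0}}{\phi}+\int_{0}^{t}\big[\ip{u\wedge\zeta}{P\phi}+\nu\ip{m}{\Delta\phi}+\ip{\Theta f}{\phi}\big]\,\dd s+o(1),
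\end{equation}
uniformly in $t\leq T$. The integrand is bounded in $L^{2}(0,T)$. By the Arzel\`a--Ascoli theorem, along a subsequence every Fourier coefficient of $m$ converges uniformly to a continuous function. Since $m$ is bounded in $L^{\infty}L^{2}\cap L^{2}H^{1}$, these limits define a divergence-free field $U\in L^{2}H^{1}$, which is weakly continuous in $L^{2}$ and satisfies $U(0)=u_{0}$. Moreover $m\to U$ in $H^{-1}$, uniformly in time.

The field $u$ obeys the same bounds as $m$, and $\|u-m\|_{H^{-1}}\leq C\eps\|m\|$. By interpolation, both $m$ and $u$ converge to $U$ strongly in $L^{2}L^{2}$. They are bounded in $L^{10/3}L^{10/3}$ and in $L^{\infty}L^{2}$, so they also converge in $L^{3}L^{3}$ and in $L^{6}L^{2}$. Passing to a further subsequence, we may assume that $m(s)\to U(s)$ in $L^{2}$ for $s=0$ and for almost every $s$.

Since $Q\zeta\to0$ in $L^{2}L^{2}$ and $\Pi_{2}P\zeta=\nabla\wedge m$, the fields $\zeta$ converge weakly in $L^{2}L^{2}$ to $\Omega=\nabla\wedge U$. We can now pass to the limit in \eqref{weak} and obtain
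\[
\partial_{t}U=P(U\wedge\Omega)+\nu\Delta U+f .
\]
This is \eqref{NS}, because $U\wedge\Omega=\nabla(\frac12|U|^{2})-(U\cdot\nabla)U$, and hence
\begin{equation}\label{head}
Q(U\wedge\Omega)=\nabla\big(\tfrac12|U|^{2}+p\big).
\end{equation}

\medskip
\emph{Step 3: the local energy inequality.} Fix $\chi=\chi_{j}$, a time $s$ at which $m(s)\to U(s)$ in $L^{2}$, and $t>s$. Put
\[
F=\tfrac12\|\Theta(\chi m)\|^{2},\qquad\phi=\chi\Lambda(\chi m)=\chi^{2}u+\chi\rho .
\]
For small $\eps$ the field $\phi$ has degree at most $2/\eps$. By \eqref{comm}, $\|\phi\|\leq C$ and $\|\nabla\phi\|\leq Cw$. It\^o's formula for the quadratic form $F$ gives
\begin{equation}\label{local}
F(t)\leq F(s)+\int_{s}^{t}\big[\ip{\Theta(m\,\partial_{t}\chi)}{\Theta(\chi m)}+\ip{b}{K\phi}\big]\,\dd r+M^{\chi}(t)-M^{\chi}(s)+C[W]_{T}.
\end{equation}
The last three terms tend to zero. We have $F(s)\to\frac12\|\chi U(s)\|^{2}$, and $\liminf F(t)\geq\frac12\|\chi U(t)\|^{2}$ by weak convergence. The first term in the integral contributes $\frac12\iint|U|^{2}\partial_{t}(\chi^{2})$ in the limit, where $\iint$ denotes integration over $(s,t)\times\T$.

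We expand $\ip{b}{K\phi}$ by \eqref{meq}. The remainder disappears by \eqref{Rsmall}, and the force contributes $\iint\chi^{2}f\cdot U$. Three terms are left.

For the restart term, $0\leq\Lambda\leq I$ and \eqref{comm} give
\[
\lambda\ip{u-m}{\phi}=\lambda\ip{(\Lambda-I)(\chi m)-\rho}{\Lambda(\chi m)}\leq C\eps^{2}\lambda\|\zeta\| .
\]
The time integral of the right-hand side tends to zero by \eqref{paths}.

For the viscous term we write
\[
\ip{\Delta m}{\phi}=-\|\nabla\Theta(\chi m)\|^{2}-\ip{2(\nabla\chi\cdot\nabla)m+m\Delta\chi}{\Lambda(\chi m)}.
\]
Both $\Theta(\chi m)$ and $\Lambda(\chi m)$ converge to $\chi U$ in $L^{2}L^{2}$, and $\nabla m$ converges weakly. By lower semicontinuity and an integration by parts,
\begin{align*}
\limsup\int_{s}^{t}\ip{\Delta m}{\phi}\,\dd r&\leq-\iint|\nabla(\chi U)|^{2}-\iint\big(2(\nabla\chi\cdot\nabla)U+U\Delta\chi\big)\cdot\chi U\\
&=-\iint\chi^{2}|\nabla U|^{2}+\frac12\iint|U|^{2}\Delta(\chi^{2}).
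\end{align*}

For the nonlinear term we use that $(u\wedge\zeta)\cdot u=0$ pointwise, so that
\[
\ip{u\wedge\zeta}{P\phi}=-\ip{u\wedge\zeta}{Q(\chi^{2}u)}+\ip{u\wedge\zeta}{P(\chi\rho)}.
\]
By \eqref{bern} and \eqref{comm}, the last pairing is at most $C\|u\|_{\infty}\eps^{2}\|\zeta\|^{2}\leq C\eps^{1/2}\|\zeta\|^{2}$ in absolute value. Its integral therefore tends to zero. Since $u$ is divergence-free,
\[
Q(\chi^{2}u)=\nabla\Delta^{-1}(u\cdot\nabla\chi^{2})+\int\chi^{2}u .
\]
Thus $u\mapsto Q(\chi^{2}u)$ is bounded from the divergence-free fields in $L^{2}$ to $H^{1}\subset L^{6}$, and $Q(\chi^{2}u)\to Q(\chi^{2}U)$ in $L^{6}L^{6}$. As $u\to U$ in $L^{3}L^{3}$, the product $u\wedge Q(\chi^{2}u)$ converges strongly in $L^{2}L^{2}$. Together with the weak convergence of $\zeta$ and \eqref{head}, this gives
\[
\int_{s}^{t}\ip{u\wedge\zeta}{P\phi}\,\dd r\to-\int_{s}^{t}\ip{U\wedge\Omega}{Q(\chi^{2}U)}\,\dd r=\iint\big(\tfrac12|U|^{2}+p\big)U\cdot\nabla\chi^{2}.
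\]
The last equality is justified because $U\wedge\Omega\in L^{3/2}$ and $\chi^{2}U\in L^{3}$ at almost every time.

Inserting these limits into \eqref{local} gives \eqref{lei} for $\varphi=\chi_{j}^{2}$. For a general smooth $\varphi\geq0$ and $\delta>0$, the function $(\varphi+\delta)^{1/2}$ is a limit in $C^{2}$ of functions $\chi_{j}$. Also $|U|^{3}$ and $|p||U|$ are integrable. Hence \eqref{lei} holds for $\varphi+\delta$, and then for $\varphi$.

Thus $U\in\mathfrak{S}_{T}$. By Step 2, $d_{T}(u)\to0$ along a subsequence of the chosen paths. This contradicts $d_{T}(u)>d$.
\end{proof}

\begin{rem}
The condition $N\eps^{3}\to\infty$ asks only that the number of particles be large compared with the number of resolved Fourier modes. It is needed even to sample the initial vorticity, because for small $\eps$
\[
\E\|\omega(0)-\E\omega(0)\|^{2}=\frac1N\Big(\int\|\Lambda P(\beta_{0}(y)\delta_{y})\|^{2}\,\dd y-\|\Lambda\beta_{0}\|^{2}\Big)\geq\frac{c\|\beta_{0}\|^{2}}{N\eps^{3}} .
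\]
We do not claim that it is necessary for the convergence of the velocity.
\end{rem}

\section{Error estimates for smooth flows}

It remains to show that the restarts do not spoil the accuracy of the method while the flow is regular. In this section $\sigma=\eps^{2}$.

\begin{thm}\label{thm:rate}
Let $\nu,\kappa\in[0,1]$ and $N\geq\eps^{-9}$. Suppose that \eqref{NS} has a solution $U$ on $[0,T]$, and that $\|U(t)\|_{H^{4}}+\|f(t)\|_{H^{3}}\leq L_{0}$ for all $t\leq T$. There is a constant $C$, depending only on $\theta$, $L_{0}$ and $T$, with the following property. For $1\leq r\leq\eps^{-1/2}$, with probability at least $1-Cr^{-2}$, the system does not explode on $[0,T]$ and
\[
\|\omega(t)-\Omega(t)\|\leq Cr\eps^{2},\qquad\|\nabla u(t)-\nabla U(t)\|_{\infty}\leq Cr\eps^{1/2},\qquad\lambda(t)\leq C
\]
for all $t\leq T$.
\end{thm}

\begin{proof}
Let $\xi=\mu-\Omega$, $V=\|J\xi\|^{2}$ and $\Phi=V+\eps^{4}(1+A)$. Let $\tau$ be the first time at which $\Phi\geq r^{2}\eps^{4}$. The system cannot explode before or at $\tau$. From $\omega-\Omega=\Lambda P\xi+(\Lambda-I)\Omega$ and \eqref{bern} we get
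\begin{equation}\label{err}
\|\nabla(u-U)\|=\|\omega-\Omega\|\leq C(V^{1/2}+\eps^{2}),\qquad\|\nabla(u-U)\|_{\infty}\leq C(\eps^{-3/2}V^{1/2}+\eps).
\end{equation}
Before $\tau$ we have $V\leq r^{2}\eps^{4}\leq\eps^{3}$. So the three asserted bounds hold there, and also $\|\beta\|\leq C$. It suffices to prove that $\Prob[\tau\leq T]\leq Cr^{-2}$.

The exact vorticity solves $\partial_{t}\Omega=\cB(U,\Omega)+\nu\Delta\Omega+\nabla\wedge f$. By \eqref{drift}, the drift of $\xi$ is
\[
\cB(u,\xi)+\cB(u-U,\Omega)+\nu\Delta\xi+\lambda(\Lambda P-I)\xi+\lambda(\Lambda-I)\Omega+(\Theta-I)\nabla\wedge f .
\]
We pair this with $J^{2}\xi$, at times before $\tau$. The first term contributes at most $CV$, by Lemma \ref{lem:transport}. The second has $L^{2}$ norm at most $C(V^{1/2}+\eps^{2})$, by \eqref{err} and the embedding $H^{3}\subset W^{1,\infty}$. The third and fourth make nonpositive contributions. The last two have $L^{2}$ norm at most $C\eps^{2}$.

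By \eqref{ito}, the It\^o correction satisfies $I_{J}\leq C\eps^{-5}N^{-1}(1+A)\leq C\eps^{4}(1+A)$. By \eqref{LA}, $\cL A\leq C$. Therefore $(\partial_{t}+\cL)\Phi\leq C\Phi$ before $\tau$, and $e^{-Ct}\Phi$, stopped at $T\wedge\tau$, is a nonnegative supermartingale. Finally, $\xi(0)=\mu(0)-\beta_{0}+(\Theta-I)\Omega(0)$ and $\|\beta_{0}\|\leq C$, so \eqref{init} gives $\E\Phi(0)\leq C\eps^{4}$. Markov's inequality completes the proof.
\end{proof}

The integral $\int_{0}^{T}\lambda\,\dd t$ is the compensator of the number of restarts of a given particle. It remains bounded in the limit exactly when the flow remains smooth.

\begin{cor}
Let $\nu>0$, and let $u_{0}$ and $f$ be smooth. Let $T^{*}\leq\infty$ be the lifespan of the smooth solution $U$ of \eqref{NS}. Take $\kappa=0$ and $N\geq\eta_{0}^{-1}\eps^{-9}$, and let $\eps\to0$. Then, in probability,
\[
\int_{0}^{T}\lambda\,\dd t\longrightarrow
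\begin{cases}
\displaystyle\int_{0}^{T}\big(1+\Gamma\|\nabla U\|_{\infty}+\|\Omega\|\big)\,\dd t<\infty&\text{if }T<T^{*},\\[2mm]
\infty&\text{if }T\geq T^{*}.
\end{cases}
\]
In both cases $d_{T}(u)\to0$ in probability.
\end{cor}

\begin{proof}
There is no explosion, by Theorem \ref{thm:stab}(ii). For $T<T^{*}$, apply Theorem \ref{thm:rate} with $r=\eps^{-1/4}$. If $T^{*}<\infty$, the standard continuation criterion \cite[Chapter 3]{MB} gives $\int_{0}^{T^{*}}\|\nabla U\|_{\infty}\,\dd t=\infty$. The second case then follows from the first, since $\lambda\geq0$. The last assertion is Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo. Non-uniqueness of Leray solutions of the forced Navier--Stokes equations. \emph{Ann. of Math.} 196 (2022), 415--455.
\bibitem{Beale} J. T. Beale. A convergent 3-D vortex method with grid-free stretching. \emph{Math. Comp.} 46 (1986), 401--424.
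\bibitem{BM} J. T. Beale and A. Majda. Vortex methods. I. Convergence in three dimensions. \emph{Math. Comp.} 39 (1982), 1--27.
\bibitem{BFS} L. C. Berselli, S. Fagioli and S. Spirito. Suitable weak solutions of the Navier--Stokes equations constructed by a space-time numerical discretization. arXiv:1710.01579.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{CCN} S. Cao, Z. Chi and P. Nie. Density of forces producing Navier--Stokes blowup. arXiv:2609.10262.
\bibitem{Chorin} A. J. Chorin. Numerical study of slightly viscous flow. \emph{J. Fluid Mech.} 57 (1973), 785--796.
\bibitem{Cottet} G.-H. Cottet. A new approach for the analysis of vortex methods in two and three dimensions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 227--285.
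\bibitem{CK} G.-H. Cottet and P. Koumoutsakos. \emph{Vortex Methods: Theory and Practice}. Cambridge University Press, 2000.
\bibitem{EP} R. Esposito and M. Pulvirenti. Three-dimensional stochastic vortex flows. \emph{Math. Methods Appl. Sci.} 11 (1989), 431--445.
\bibitem{FHT} C. Foias, D. D. Holm and E. S. Titi. The three dimensional viscous Camassa--Holm equations, and their relation to the Navier--Stokes equations and turbulence theory. \emph{J. Dynam. Differential Equations} 14 (2002), 1--35.
\bibitem{F1} J. Fontbona. A probabilistic interpretation and stochastic particle approximations of the 3-dimensional Navier--Stokes equations. \emph{Probab. Theory Related Fields} 136 (2006), 102--156.
\bibitem{F2} J. Fontbona. Stochastic vortex method for forced three-dimensional Navier--Stokes equations and pathwise convergence rate. \emph{Ann. Appl. Probab.} 20 (2010), 1761--1800.
\bibitem{FHM} N. Fournier, M. Hauray and S. Mischler. Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16 (2014), 1423--1466.
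\bibitem{GC} F. Giovagnini and D. Crisan. A uniform particle approximation to the Navier--Stokes-alpha models in three dimensions with advection noise. arXiv:2504.12960.
\bibitem{Goodman} J. Goodman. Convergence of the random vortex method. \emph{Comm. Pure Appl. Math.} 40 (1987), 189--220.
\bibitem{Guermond} J.-L. Guermond. Finite-element-based Faedo--Galerkin weak solutions to the Navier--Stokes equations in the three-dimensional torus are suitable. \emph{J. Math. Pures Appl.} 85 (2006), 451--464.
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang. A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations. arXiv:2611.06117.
\bibitem{IM} G. Iyer and J. Mattingly. A stochastic-Lagrangian particle system for the Navier--Stokes equations. \emph{Nonlinearity} 21 (2008), 2537--2553.
\bibitem{IN} G. Iyer and A. Novikov. The regularizing effects of resetting in a particle system for the Burgers equation. \emph{Ann. Probab.} 39 (2011), 1468--1501.
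\bibitem{JW} P.-E. Jabin and Z. Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018), 523--591.
\bibitem{LeiRen} Z. Lei and X. Ren. A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. arXiv:2611.41379.
\bibitem{Leray} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934), 193--248.
\bibitem{LiuXin} J.-G. Liu and Z. Xin. Convergence of vortex methods for weak solutions to the 2-D Euler equations with vortex sheet data. \emph{Comm. Pure Appl. Math.} 48 (1995), 611--628.
\bibitem{Long2} D.-G. Long. Convergence of the random vortex method in two dimensions. \emph{J. Amer. Math. Soc.} 1 (1988), 779--804.
\bibitem{Long3} D.-G. Long. Convergence of the random vortex method in three dimensions. Report, \url{https://escholarship.org/uc/item/1360137t}.
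\bibitem{MB} A. J. Majda and A. L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.
\bibitem{NK} A. Novikov and K. Shikh Khalil. A stochastic Lagrangian particle system for the Navier--Stokes equations. arXiv:1709.01536.
\bibitem{OpenAI} OpenAI. Finite time blowup for Navier--Stokes. Manuscript, September 2026.
\bibitem{Ped} G. Pedrizzetti. Insight into singular vortex flows. \emph{Fluid Dyn. Res.} 10 (1992), 101--115.
\bibitem{QQZ} Z. Qian, Y. Qiu and Y. Zhang. Tracking the vortex motion by using Brownian fluid particles. arXiv:2107.11165.
\bibitem{QSZ} Z. Qian, E. S\"uli and Y. Zhang. Random vortex dynamics via functional stochastic differential equations. arXiv:2201.00448.
\bibitem{QY} J. Quastel and H.-T. Yau. Lattice gases, large deviations, and the incompressible Navier--Stokes equations. \emph{Ann. of Math.} 148 (1998), 51--108.
\bibitem{Serrin} J. Serrin. The initial value problem for the Navier--Stokes equations. In \emph{Nonlinear Problems}, University of Wisconsin Press, 1963, 69--98.
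\bibitem{Smag} J. Smagorinsky. General circulation experiments with the primitive equations. \emph{Mon. Weather Rev.} 91 (1963), 99--164.
\bibitem{WL} G. S. Winckelmans and A. Leonard. Contributions to vortex particle methods for the computation of three-dimensional incompressible unsteady flows. \emph{J. Comput. Phys.} 109 (1993), 247--273.
\end{thebibliography}

\end{document}
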